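\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\tf}{{\widetilde{f}}}
\newcommand{\cI}{{\overline{I}}}

\title{A short proof of the non-abelian Saito duality for invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Ebeling and S.~M.~Gusein-Zade studied the Milnor fibres of Berglund--H\"ubsch dual
invertible polynomials with the actions of their diagonal symmetries and of a group of
permutations of the variables. They proved that, under a parity condition, the reduced
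equivariant Euler characteristics of the two fibres are Saito dual up to sign. We give a
short elementary proof. It rests on a formula for the equivariant Euler characteristic
whose coefficients depend only on the permutation group. No case analysis of chains and
loops and no formula in terms of Newton diagrams is needed, and the critical point does not
have to be isolated.
\end{abstract}

\section{Introduction}\label{sect:intro}

The mirror construction of P.~Berglund, T.~H\"ubsch and M.~Henningson (\cite{BH1},
\cite{BH2}) pairs an invertible polynomial $f$ in $n$ variables with its transpose $\tf$.
Their groups $G_f$ and $G_\tf$ of diagonal symmetries are dual to each other. In
\cite{EG-BLMS}, W.~Ebeling and S.~M.~Gusein-Zade defined a Saito duality between the
Burnside rings of these groups and showed that it exchanges, up to the sign $(-1)^n$, the
reduced equivariant Euler characteristics of the two Milnor fibres. In \cite{EG}, following
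a proposal of A.~Takahashi, they passed to the groups $G_f\rtimes S$ and $G_\tf\rtimes S$,
where $S$ permutes the variables. Their main result \cite[Theorem~1]{EG} says that the
duality persists when $S$ satisfies a parity condition (PC).

The proof in \cite{EG} determines the isotropy subgroups by solving a cocycle equation,
separately for permuted blocks and for rotated loops. It then applies Varchenko's formula
\cite{Varch} to fixed point sets and runs two inductions over subgroups, keeping track of
normalizers and of the symmetry groups of restrictions of $f$. The later papers
\cite{EG-orb}, \cite{EG-SIGMA}, \cite{EG-levels} build on this theorem or on steps of its
proof. We know of no other proof.

Here we use the map $m:\CC^n\to\CC^n$ whose components are the monomials of $f$. It turns
$f$ into the linear function $y_1+\ldots+y_n$, and in logarithmic coordinates it is an
invertible linear map commuting with $S$. Hence, on each relevant torus, a point fixed by a
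subgroup of $S$ has a preimage fixed by the same subgroup. This one observation gives both
the isotropy subgroups and the coefficients of the equivariant Euler characteristic
(Proposition~\ref{prop:formula}). The coefficients do not depend on $f$, and their symmetry
under PC comes down to counting orbits. We work with the complement of the Milnor fibre, so
that the origin and the open torus need no separate treatment.

Several ingredients are borrowed. The decomposition into coordinate tori, the matching of
complementary tori and the statement of Lemma~\ref{lem:dual} come from \cite{EG-BLMS}.
Discarding the irrelevant tori by a $\CC^*$-action is the idea of \cite[Lemma~1]{EG}.
Recovering isotropy strata from fixed point sets is the classical argument with Burnside's
marks and is also used in \cite{EG}. Monomial maps are a familiar tool: see T.~Shioda's
work on Delsarte surfaces \cite{Shioda} and, for the map $m$ on Milnor fibres (without
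permutations), the paper of B.~Gammage \cite{Gammage}. Apart from the basic properties of
the Euler characteristic, everything that the argument uses is proved below.

\section{Invertible polynomials and their symmetries}\label{sect:poly}

Let $I_0=\{1,\ldots,n\}$ and let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative
integers with $\det E\ne0$. Put
$$
m_i(x)=\prod_{j=1}^n x_j^{E_{ij}},\qquad m=(m_1,\ldots,m_n),\qquad f=m_1+\ldots+m_n\,.
$$
The Milnor fibre of $f$ is $V_f=f^{-1}(1)\subset\CC^n$. The polynomial $\tf$ is defined in
the same way by the transposed matrix $E^{\mathsf t}$. Let a subgroup $S\subset S_n$ act on
$\CC^n$ by permuting the coordinates. Throughout we assume that
\begin{equation}\label{eq:E}
E_{ii}>0\quad\text{and}\quad E_{\sigma(i)\sigma(j)}=E_{ij}
\qquad\text{for all } i,j\in I_0,\ \sigma\in S\,.
\end{equation}
Thus the maps $E$ and $m$ commute with $S$. The matrix $E^{\mathsf t}$ satisfies
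(\ref{eq:E}) as well.

\begin{remark}\label{rem:setting}
This covers the setting of \cite{EG}. There $f$ has an isolated critical point, so it is a
sum of chains $x_1^{p_1}x_2+\ldots+x_{k-1}^{p_{k-1}}x_k+x_k^{p_k}$ and loops
$x_1^{p_1}x_2+\ldots+x_k^{p_k}x_1$ in disjoint sets of variables \cite{KS}. The group $S$
permutes these blocks, and an element which preserves a block acts on it trivially or
rotates a loop. (Flips of loops are excluded in \cite[Section~4]{EG}, and they have to be:
see Example~\ref{ex:flip}.) In one block of each $S$-orbit, give the number $i$ to the
monomial beginning with $x_i^{p_i}$, as usual, and carry this numbering to the other blocks
by $S$. Then (\ref{eq:E}) holds.
\end{remark}

For $z\in\CC^n$ let $\ee(z)\in(\CC^*)^n$ have the coordinates $\exp(2\pi\sqrt{-1}\,z_j)$.
Since $m(\ee(z))=\ee(Ez)$, the group of diagonal symmetries of $f$ is
$$
G_f=\{\lambda\in(\CC^*)^n: m(\lambda)=(1,\ldots,1)\}=\ee(E^{-1}\ZZ^n)\,.
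$$
The group $G_f\rtimes S$ acts on $\CC^n$ and on $V_f$ by
$(\lambda,\sigma)x=\lambda\cdot\sigma x$, and
\begin{equation}\label{eq:equivariance}
m(\lambda\cdot\sigma x)=\sigma\, m(x)\,.
\end{equation}
As in \cite{EG-BLMS}, each of $G_\tf$ and $G_f$ is identified with the character group of
the other by the $S$-invariant pairing
$$
\langle\ee(a),\ee(b)\rangle=\exp\big(2\pi\sqrt{-1}\;a^{\mathsf t}Eb\big),
\qquad \ee(a)\in G_\tf,\ \ \ee(b)\in G_f\,.
$$
(It is well defined because $a^{\mathsf t}E$ and $Eb$ are integral. It is non-degenerate by
the case $I=\emptyset$ of Lemma~\ref{lem:dual} for $f$ and $\tf$.) For a subgroup $H$ of
one of the two groups, $\widetilde H$ denotes its annihilator in the other.

For $I\subset I_0$ put $\cI=I_0\setminus I$. Let $\CC^I\subset\CC^n$ consist of the vectors
with support contained in $I$, and $(\CC^*)^I$ of those with support equal to $I$; in
particular $(\CC^*)^\emptyset=\{0\}$. Every point of $(\CC^*)^I$ has the isotropy subgroup
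$$
G_f^I=\{\lambda\in G_f:\lambda_i=1\text{ for } i\in I\}
$$
in $G_f$. It is preserved by the group $S^I=S^\cI=\{\sigma\in S:\sigma I=I\}$.

\begin{definition}
A subset $I\subset I_0$ is {\em admissible} for $f$ if $E_{ij}=0$ for all $i\in I$ and
$j\in\cI$. As $E$ is invertible, this is equivalent to $E\,\CC^\cI=\CC^\cI$.
\end{definition}

Clearly $I$ is admissible for $f$ if and only if $\cI$ is admissible for $\tf$.

\begin{lemma}\label{lem:dual}
If $I$ is admissible for $f$, then the annihilator of $G_f^I$ is $G_\tf^\cI$.
\end{lemma}

\begin{proof}
The elements of $G_f^I$ are the $\ee(b)$ with $b\in\CC^\cI$ and $Eb\in\ZZ^n$. By
admissibility, $Eb$ runs through all of $\ZZ^n\cap\CC^\cI$. So $\ee(a)\in G_\tf$
annihilates $G_f^I$ exactly when $a_j\in\ZZ$ for all $j\in\cI$.
\end{proof}

\section{Saito duality for semidirect products}\label{sect:Saito}

The Burnside ring $A(\Gamma)$ of a finite group $\Gamma$ has a $\ZZ$-basis formed by the
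classes $[\Gamma/K]$, one for each conjugacy class $[K]$ of subgroups. Following \cite{EG},
let $A^\rtimes(G_f\rtimes S)\subset A(G_f\rtimes S)$ be spanned by the classes with
$K=H\rtimes T$, where $T\subset S$ is a subgroup and $H\subset G_f$ is a $T$-invariant
subgroup. The same notation is used for $\tf$.

\begin{definition}[\cite{EG}]
The {\em Saito duality} $D^\rtimes_{G_\tf\rtimes S}$ is the additive map
$$
A^\rtimes(G_\tf\rtimes S)\to A^\rtimes(G_f\rtimes S),\qquad
[G_\tf\rtimes S/H\rtimes T]\mapsto[G_f\rtimes S/\widetilde H\rtimes T]\,.
$$
\end{definition}

To see that it is well defined, let $(\lambda,\sigma)$ conjugate $H_1\rtimes T_1$ to
$H_2\rtimes T_2$. Intersecting with the abelian normal subgroup $G_\tf$ gives
$H_2=\sigma(H_1)$, and projecting to $S$ gives $T_2=\sigma T_1\sigma^{-1}$. Hence $\sigma$
conjugates $\widetilde H_1\rtimes T_1$ to $\widetilde H_2\rtimes T_2$.

\section{A formula for the equivariant Euler characteristic}\label{sect:formula}

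The Euler characteristic $\chi$ of complex quasi-projective varieties is additive, and a
$d$-sheeted unramified covering multiplies it by $d$. It vanishes on a variety with a free
$\CC^*$-action, since it is then divisible by every $d$.

Let a finite group $\Gamma$ act on such a variety $X$. For a locally closed subvariety
$Y\subset X$, let $Y^{(K)}$ and $Y^{([K])}$ consist of the points of $Y$ whose isotropy
subgroup in $\Gamma$ is equal, respectively conjugate, to $K$. The {\em equivariant Euler
characteristic} \cite{TtD} is
$$
\chi^\Gamma(X)=\sum_{[K]}\chi\big(X^{([K])}/\Gamma\big)\,[\Gamma/K]
=\sum_{K\subset\Gamma}\frac{\chi(X^{(K)})}{[\Gamma:K]}\,[\Gamma/K]\,,
$$
and the {\em reduced} one is $\overline\chi^\Gamma(X)=\chi^\Gamma(X)-[\Gamma/\Gamma]$. The
two sums agree because $X^{([K])}$ covers its quotient with $[\Gamma:K]$ sheets. We use the
second sum to define $\chi^\Gamma(Y)\in A(\Gamma)\otimes\QQ$ for every locally closed
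$Y\subset X$, invariant or not. It is additive in $Y$, and the definition gives two rules.
\begin{enumerate}
\item[(a)] If $Y=Y^{([K])}$, then
$\chi^\Gamma(Y)=\dfrac{\chi(Y)}{[\Gamma:K]}\,[\Gamma/K]$.
\item[(b)] If $\CC^*$ acts freely on $Y$ and preserves each $Y^{(K)}$, then
$\chi^\Gamma(Y)=0$.
\end{enumerate}

For $I\subset I_0$ and a subgroup $T\subset S^I$ put
$$
Q_I=\{y\in(\CC^*)^I: y_1+\ldots+y_n\ne1\},\qquad c(I,T)=\chi\big(Q_I^{(T)}\big)\,.
$$
Here the isotropy subgroups are taken in $S$; they all lie in $S^I$. The integers $c(I,T)$
do not depend on $f$.

\begin{proposition}\label{prop:formula}
One has
\begin{equation}\label{eq:formula}
\overline\chi^{G_f\rtimes S}(V_f)=
-\sum_{I}\ \sum_{T\subset S^I}\frac{c(I,T)}{[S:T]}\,[G_f\rtimes S/G_f^I\rtimes T]\,,
\end{equation}
where $I$ runs through the subsets admissible for $f$ and $T$ through all subgroups of
$S^I$. In particular, $\overline\chi^{G_f\rtimes S}(V_f)$ lies in
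$A^\rtimes(G_f\rtimes S)$.
\end{proposition}

\begin{proof}
Put $\Gamma=G_f\rtimes S$ and $U_I=\{x\in(\CC^*)^I:f(x)\ne1\}$. Rule (b) for the scalar
action on $\CC^n\setminus\{0\}$ gives $\chi^\Gamma(\CC^n)=[\Gamma/\Gamma]$, whence
$$
\overline\chi^\Gamma(V_f)=-\sum_{I\subset I_0}\chi^\Gamma(U_I)\,.
$$
Fix $I$, and let $J$ be the set of those $i\in I_0$ for which $m_i$ involves only variables
$x_j$ with $j\in I$. The other monomials vanish on $\CC^I$. By (\ref{eq:E}), $J$ is an
$S^I$-invariant subset of $I$. It equals $I$ if and only if $I$ is admissible.

\smallskip
{\em Case 1: $I$ is not admissible.} Then $S^I$ has fewer orbits on $J$ than on $I$. So the
linear map $w\mapsto((Ew)_i)_{i\in J}$, from the $S^I$-invariant vectors of $\QQ^I$ to
those of $\QQ^J$, has a non-zero kernel. Take $w$ in the kernel with integer entries of
greatest common divisor $1$. The action $t*x=(t^{w_1}x_1,\ldots,t^{w_n}x_n)$ of $\CC^*$ on
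$(\CC^*)^I$ is free and preserves the restriction of $f$. It commutes with
$G_f\rtimes S^I$, which contains the isotropy subgroup of every point of $(\CC^*)^I$. By
(b), $\chi^\Gamma(U_I)=0$.

\smallskip
{\em Case 2: $I$ is admissible.} Let $\ee_I(z)$ be $\ee(z)$ with the coordinates outside
$I$ replaced by $0$. The homomorphism $\ee_I:\CC^n\to(\CC^*)^I$ commutes with $S^I$ and has
the kernel $\ZZ^n+\CC^\cI$. Since $J=I$,
$$
m(\ee_I(z))=\ee_I(Ez)\,.
$$
Let $y\in(\CC^*)^I$ have the isotropy subgroup $T$ in $S$. Choosing equal logarithms for
equal coordinates, write $y=\ee_I(u)$ with $u\in\CC^I$ fixed by $T$. As $E$ commutes with
$T$, the point
$$
x=\ee_I(E^{-1}u)
$$
is fixed by $T$, and $m(x)=y$. If $(\lambda,\sigma)\in\Gamma$ fixes $x$, then $\sigma\in T$
by (\ref{eq:equivariance}), and therefore $\lambda x=x$. So the isotropy subgroup of $x$ is
$G_f^I\rtimes T$. Moreover, $m(\ee_I(z))=y$ if and only if $z$ lies in
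$$
E^{-1}(u+\ZZ^n+\CC^\cI)=E^{-1}u+E^{-1}\ZZ^n+\CC^\cI\,.
$$
Thus the preimage of $y$ in $(\CC^*)^I$ is the orbit $G_f\,x$.

It follows that the homomorphism of tori $m:(\CC^*)^I\to(\CC^*)^I$ is a covering with
$[G_f:G_f^I]$ sheets. The preimage of $Q_I$ is $U_I$. The part of $U_I$ over $Q_I^{(T)}$
has the Euler characteristic $[G_f:G_f^I]\,c(I,T)$, and the isotropy subgroups of its
points are conjugate to $G_f^I\rtimes T$, a subgroup of index $[G_f:G_f^I]\,[S:T]$. By (a),
$\chi^\Gamma(U_I)$ is the inner sum in (\ref{eq:formula}).
\end{proof}

\section{The parity condition}\label{sect:PC}

For $T\subset S^I$, let $|I/T|$ be the number of orbits of $T$ on $I$. It is the dimension
of the fixed subspace $(\CC^I)^T$.

\begin{definition}[\cite{EG}]
The group $S$ satisfies {\em PC} if $\dim(\CC^n)^T\equiv n \pmod 2$ for all subgroups
$T\subset S$.
\end{definition}

\begin{lemma}\label{lem:c}
For every $I\subset I_0$ and every subgroup $T\subset S^I$,
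\begin{equation}\label{eq:marks}
\sum_{T':\,T\subset T'\subset S^I}c(I,T')=(-1)^{|I/T|}\,.
\end{equation}
If $S$ satisfies PC, then $c(I,T)=(-1)^n\,c(\cI,T)$.
\end{lemma}

\begin{proof}
The sum in (\ref{eq:marks}) is the Euler characteristic of the set of $T$-fixed points of
$Q_I$. Put $k=|I/T|$. Taking the sums of the $y_i$ over the $T$-orbits as coordinates, we
identify this set with
$$
W_k=\{z\in(\CC^*)^k:z_1+\ldots+z_k\ne1\}\,.
$$
The space $W_0$ is a point. For $k\ge1$, forgetting $z_k$ identifies
$(\CC^*)^k\setminus W_k$ with $W_{k-1}$, so that $\chi(W_k)=-\chi(W_{k-1})$. This proves
(\ref{eq:marks}).

By descending induction on $T$, the equations (\ref{eq:marks}) determine the numbers
$c(I,T)$. Under PC one has $|I/T|+|\cI/T|\equiv n\pmod 2$. So, by (\ref{eq:marks}) for
$\cI$, the numbers $(-1)^nc(\cI,T)$ solve the same equations.
\end{proof}

\section{The duality theorem}\label{sect:main}

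By Remark~\ref{rem:setting}, the following statement contains \cite[Theorem~1]{EG}.

\begin{theorem}\label{thm:main}
Let $f$ and $S$ be as in Section~\ref{sect:poly}, and let $S$ satisfy PC. Then
\begin{equation}\label{eq:main}
\overline\chi^{G_f\rtimes S}(V_f)=
(-1)^n\,D^\rtimes_{G_\tf\rtimes S}\,\overline\chi^{G_\tf\rtimes S}(V_\tf)\,.
\end{equation}
\end{theorem}

\begin{proof}
The subsets admissible for $\tf$ are the complements $\cI$ of the subsets $I$ admissible
for $f$. Proposition~\ref{prop:formula} and Lemma~\ref{lem:dual}, both applied to $\tf$,
give
\begin{equation}\label{eq:dualformula}
D^\rtimes_{G_\tf\rtimes S}\,\overline\chi^{G_\tf\rtimes S}(V_\tf)=
-\sum_{I}\ \sum_{T\subset S^I}\frac{c(\cI,T)}{[S:T]}\,[G_f\rtimes S/G_f^I\rtimes T]\,.
\end{equation}
By Lemma~\ref{lem:c}, this is $(-1)^n$ times (\ref{eq:formula}), term by term.
\end{proof}

\section{Examples concerning the hypotheses}\label{sect:examples}

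The examples below are not needed for the proof.

\begin{example}
Let $f=x_1^p+\ldots+x_4^p$ with $p\ge2$, and let $S=\langle(12)(34),(13)(24)\rangle$. This
group violates PC. Equation~(\ref{eq:marks}) gives $c(I_0,T)=-1,\,2,\,-4$ for $T$ of order
$4,\,2,\,1$ respectively. By (\ref{eq:formula}), the corresponding classes
$[G_f\rtimes S/\{e\}\rtimes T]$ have the coefficients $1,\,-1,\,1$. These are the values
found in \cite[Example~1]{EG}.
\end{example}

\begin{example}
Let $f$ be any sum of chains and loops with all $p_i\ge2$. Then (\ref{eq:main}) holds
{\em only} if $S$ satisfies PC. Indeed, for admissible $I$ the order of $G_f^I$ is the
absolute value of the principal minor of $E$ on $\cI$ (see the proof of
Lemma~\ref{lem:dual}). This minor is a product of exponents $p_i$ and of factors
$p_1\cdots p_k\pm1$ with $k\ge2$, so $G_f^I$ is trivial only for $I=I_0$. Now compare the
coefficients of $[G_f\rtimes S/\{e\}\rtimes T]$ in (\ref{eq:formula}) and
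(\ref{eq:dualformula}). Only the $S$-conjugates of $T$ contribute, all of them equally.
Thus (\ref{eq:main}) forces $c(I_0,T)=(-1)^nc(\emptyset,T)$ for all $T$, and
(\ref{eq:marks}) yields $(-1)^{|I_0/T|}=(-1)^n$.
\end{example}

\begin{example}\label{ex:flip}
Condition (\ref{eq:E}) cannot be replaced by the $S$-invariance of $f$. Let
$f=x_1x_2+x_2x_3+x_3x_1+x_4^3+x_5^3$ and let $S$ be generated by $\sigma=(12)(45)$, which
flips the loop. This group satisfies PC. The two points $(t,-t,0,0,0)\in V_f$ with $t^2=-1$
form an orbit of $G_f\rtimes S$. Their isotropy subgroup $K$ has index $2$ and fixes no
other point of $V_f$, so $[G_f\rtimes S/K]$ has the coefficient $1$ in
$\overline\chi^{G_f\rtimes S}(V_f)$. The subgroup $K$ is normal and projects onto $S$, but
it does not contain $\sigma$. Hence it is not conjugate to any $H\rtimes T$, and
$\overline\chi^{G_f\rtimes S}(V_f)$ does not lie in $A^\rtimes(G_f\rtimes S)$.
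\end{example}

\end{document}
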